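# A calculus proof of the comparison principle for fully nonlinear subelliptic equations on Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of C. Wang's comparison principle for viscosity solutions of $F(u,\nabla_hu,\nabla_h^2u)=0$ on a Carnot group. Earlier proofs, including those in Euclidean space, rest on Alexandrov's theorem and Jensen's lemma, directly or through the Crandall–Ishii theorem on sums. Ours uses none of these results and no measure theory. We choose a test function whose Hessian has almost minimal trace. A single Gaussian bump then shows that this Hessian is almost block diagonal.

## 1. Introduction

### The theorem

Identify a Carnot group $G$ with $\mathbb R^n$ by exponential coordinates. The group operations are then smooth and the identity is $0$. Let $X_1,\dots,X_m$ be the left-invariant horizontal vector fields, and put
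$$\nabla_h\psi=(X_i\psi)_i,\qquad \nabla_h^2\psi=\tfrac12(X_iX_j\psi+X_jX_i\psi)_{i,j}.$$
The first coordinate function satisfies $X_ix_1=\delta_{i1}$. We write $xy$ for the group product, and $|\cdot|$, $D$, $D^2$ for the Euclidean norm, gradient and Hessian. Matrices carry the operator norm, and $\mathcal S(m)$ denotes the symmetric $m\times m$ matrices.

Let $\Omega\subset G$ be bounded and open, and let $F\in C(\mathbb R\times\mathbb R^m\times\mathcal S(m))$. An upper semicontinuous $u:\overline\Omega\to\mathbb R$ is a *subsolution* if
$$F(u(x),\nabla_h\psi(x),\nabla_h^2\psi(x))\ge0$$
whenever $\psi$ is $C^2$ near $x\in\Omega$ and $u-\psi$ has a local maximum at $x$. A *supersolution* is lower semicontinuous and satisfies the reverse inequality at local minima. By a cutoff, it is equivalent to use test functions in $C^2(\Omega)$ that touch globally.

**Theorem.** *Assume one of the following.*

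1. *$F(r,p,M)$ is nondecreasing in $M$ and strictly decreasing in $r$.*
2. *$F(r,p,M)$ is nonincreasing in $r$, and there are $\alpha_1,\alpha_2>0$ such that*
$$F(r,q,N)-F(r,p,M)\ge\alpha_1\operatorname{tr}(N-M)-\alpha_2|q-p|\qquad\text{whenever }N\ge M.$$

*Then every subsolution $u$ and every supersolution $v$ satisfy*
$$\sup_\Omega\,(u-v)^+\le\sup_{\partial\Omega}\,(u-v)^+ .$$

This contains Theorem A of Wang [W], which also assumes that $u,v$ are continuous and, in case 1, that $F$ decreases at a linear rate. We use the standard definitions; Definitions 1.2 and 1.3 of [W] contain evident misprints.

### Previous proofs

For $G=\mathbb R^n$ the theorem is due to Jensen [J], with extensions by Jensen, Lions and Souganidis [JLS] and by Ishii [I]. The proofs depend on two measure-theoretic facts about semiconvex functions [CIL, Theorem A.2 and Lemma A.3]:

- *Alexandrov's theorem:* they are twice differentiable almost everywhere.
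- *Jensen's lemma:* near a strict local maximum, the maximum points of their small linear perturbations fill a set of positive measure.

Wang's proof constructs strict supersolutions, regularizes by sup- and inf-convolutions adapted to the group, and blows up at a maximum point. It then applies these two facts to the blow-up limits.

The shortest route I know in the literature is to double the variables and quote the theorem on sums of Crandall and Ishii [CI], [CIL, Theorem 3.2]. This method was adapted to subelliptic equations by Bieske [B] and by Beatrous, Bieske and Manfredi [BBM]; see also [LMZ]. It moves the difficulty into the quoted theorem, which is itself proved by sup-convolution, Alexandrov's theorem and Jensen's lemma. Recent accounts, such as [PR] in Euclidean space and [MM] on Carnot groups, still rely on the same two facts.

### What is new

The contribution is the proof of the lemma in §2. Its statement is essentially the semiconvex case of the theorem on sums. Its proof replaces both Alexandrov's theorem and Jensen's lemma by one extremal choice and one explicit perturbation. I know of no earlier proof of this kind, even for $G=\mathbb R^n$.

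The resulting proof of the Theorem uses only Taylor's formula and compactness. It needs no almost-everywhere differentiability, no measure estimate for contact sets, no stability theorem for viscosity solutions and no separate construction of strict supersolutions. No result from the references is used.

Several devices are borrowed. The bump is Hopf's barrier [H]. Choosing an almost extremal derivative is in the spirit of Preiss [P]. In §3, the convolutions and the exponential perturbation follow [JLS] and [W], and the doubling of variables follows [CIL].

## 2. Separating the variables

An *upper jet* of a function $f$ is a triple $(x,D\psi(x),D^2\psi(x))$, where $\psi$ is $C^2$ near $x$ and $f-\psi$ has a local maximum at $x$.

**Lemma.** *Let $f$ and $g$ be continuous on open neighbourhoods of $x_0$ and $y_0$ in $\mathbb R^n$. Suppose there is a constant $\lambda$ such that the matrix in every upper jet of $f$ or $g$ is $\ge-\lambda I$. Let $\phi$ be $C^2$, and suppose that*
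$$f(x)+g(y)-\phi(x,y)$$
*has a local maximum at $z_0=(x_0,y_0)$. Then there are $S,T\in\mathcal S(n)$ with*
$$\begin{pmatrix}S&0\\0&T\end{pmatrix}\le D^2\phi(z_0)$$
*such that $(x_0,D_x\phi(z_0),S)$ is a limit of upper jets of $f$, and $(y_0,D_y\phi(z_0),T)$ is a limit of upper jets of $g$.*

**Proof.** Put $w(x,y)=f(x)+g(y)$, $p_0=D\phi(z_0)$ and $A=D^2\phi(z_0)$. Write an upper jet $(z,p,B)$ of $w$ in blocks:
$$z=(x,y),\qquad p=(p_1,p_2),\qquad B=\begin{pmatrix}B_{11}&B_{12}\\B_{12}^{\mathsf T}&B_{22}\end{pmatrix}.$$
Freezing one variable shows that $(x,p_1,B_{11})$ and $(y,p_2,B_{22})$ are upper jets of $f$ and $g$. In particular, $\operatorname{tr}B\ge-2n\lambda$.

**The extremal choice.** Fix $\varepsilon\in(0,1)$ and set
$$k=2n+2/\varepsilon,\qquad \theta=\varepsilon e^{-9k},\qquad L(E)=E+\varepsilon(\operatorname{tr}E)I\quad\text{for }E\in\mathcal S(2n).$$
Call an upper jet $(z,p,B)$ of $w$ *admissible* if
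$$|z-z_0|+|p-p_0|<\varepsilon\qquad\text{and}\qquad L(A-B)\ge0 .$$
The jet $(z_0,p_0,A)$ is admissible, so the infimum $\tau$ of $\operatorname{tr}B$ over admissible jets is finite. Choose an admissible jet $(z,p,B)$, with test function $\psi$, such that $\operatorname{tr}B<\tau+\theta$. We claim that
$$\|B_{12}\|\le\varepsilon. \tag{1}$$

The claim implies the lemma. Indeed, together with admissibility it gives
$$-\lambda I\le\begin{pmatrix}B_{11}&0\\0&B_{22}\end{pmatrix}\le B+\varepsilon I\le A+\varepsilon(1+\operatorname{tr}A+2n\lambda)I .$$
So we may take for $(S,T)$ a subsequential limit of $(B_{11},B_{22})$ as $\varepsilon\to0$.

**A large mixed term leaves a gap.** Suppose that (1) fails. For small $\sigma>0$ and $\zeta=(\xi,\eta)\in\mathbb R^{2n}$, put
$$h_\sigma(\zeta)=\sigma^{-2}\big[(w-\psi)(z+\sigma\zeta)-(w-\psi)(z)\big].$$
Then $h_\sigma(0)=0$, and $h_\sigma\le0$ on any given bounded set once $\sigma$ is small. Hence, uniformly on bounded sets as $\sigma\to0$,
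$$h_\sigma(\xi,\eta)\le h_\sigma(\xi,\eta)-h_\sigma(\xi,0)-h_\sigma(0,\eta)=-\xi\cdot B_{12}\eta+o(1).$$
The equality holds because $f$ and $g$ cancel in the middle expression, and Taylor's formula applies to $\psi$.

Choose unit vectors $a,b$ with $a\cdot B_{12}b=\|B_{12}\|$. Let $c=(3a,3b)$, so that $|c|^2=18$. If $|\zeta-c|\le1$, then
$$\xi\cdot B_{12}\eta\ge(9-3-3-1)\|B_{12}\|>2\varepsilon .$$
Thus, for all small $\sigma$,
$$h_\sigma\le0\ \text{ on }\{|\zeta-c|\le5\},\qquad h_\sigma\le-\varepsilon\ \text{ on }\{|\zeta-c|\le1\}. \tag{2}$$

**A bump in the gap lowers the trace.** Let
$$\gamma(\zeta)=\varepsilon e^{-k|\zeta-c|^2/2},$$
and let $\zeta_\sigma$ maximize $h_\sigma+\gamma$ on $\{|\zeta-c|\le5\}$. The maximum is at least $\gamma(0)=\theta>0$. The first inequality in (2) therefore gives $\gamma(\zeta_\sigma)\ge\gamma(0)$, and the second excludes $|\zeta_\sigma-c|\le1$. Writing $d=\zeta_\sigma-c$, we have
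$$\gamma(\zeta_\sigma)\ge\theta,\qquad 1<|d|\le|c|<5 .$$
The Hessian of the bump at this point is
$$E_\sigma=D^2\gamma(\zeta_\sigma)=k\gamma(\zeta_\sigma)\,(k\,d\otimes d-I).$$
It satisfies $E_\sigma\ge-k\gamma(\zeta_\sigma)I$ and, by the choice of $k$, also $\varepsilon\operatorname{tr}E_\sigma\ge2k\gamma(\zeta_\sigma)$. Consequently
$$L(E_\sigma)\ge\theta I,\qquad \operatorname{tr}E_\sigma\ge2\theta. \tag{3}$$

Put $\psi_\sigma=\psi-\sigma^2\gamma\big((\,\cdot-z)/\sigma\big)$. Since $\zeta_\sigma$ is an interior maximum point, $w-\psi_\sigma$ has a local maximum at $z+\sigma\zeta_\sigma$. As $\sigma\to0$, the resulting upper jet has the form
$$\big(z+o(1),\ p+o(1),\ B_\sigma\big),\qquad B_\sigma=B-E_\sigma+o(1).$$
By (3) and the linearity of $L$, for small $\sigma$ we have
$$L(A-B_\sigma)=L(A-B)+L(E_\sigma)+o(1)\ge0$$
and
$$\operatorname{tr}B_\sigma\le\operatorname{tr}B-2\theta+o(1)<\tau .$$
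So the new jet is admissible and has trace less than $\tau$. This contradiction proves (1). ∎

## 3. Proof of the Theorem

Suppose the conclusion fails, and choose $\mu$ with
$$\sup_{\partial\Omega}(u-v)^+<\mu<\sup_\Omega(u-v).$$
In case 1 let $\chi=0$. In case 2 let $\chi(x)=\delta e^{\beta x_1}$, with $\beta>\alpha_2/\alpha_1$ and $\delta>0$ small. In both cases we then have
$$0\le\chi<\mu\ \text{ on }\overline\Omega,\qquad u-v+\chi<\mu\ \text{ on }\partial\Omega. \tag{4}$$

**Step 1: penalization.** The function $\rho(x,y)=|xy^{-1}|^2$ is smooth and vanishes exactly when $x=y$. It is unchanged when $x$ and $y$ are multiplied on the right by the same element. For $j\in\mathbb N$, define on $\overline\Omega^{\,4}$
$$\Phi_j(x',x,y,y')=u(x')-v(y')+\chi(x)-j\big[\rho(x',x)+\rho(x,y)+\rho(y',y)\big].$$
The sets $\{\Phi_j\ge\mu\}\setminus\Omega^4$ are compact and decrease with $j$. A point common to all of them would have $x'=x=y=y'\in\partial\Omega$, contrary to (4). So we can fix $j$ such that
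$$\{\Phi_j\ge\mu\}\subset\Omega^4. \tag{5}$$

Put $\phi(x,y)=j\rho(x,y)-\chi(x)$ and
$$U(x)=\max_{x'\in\overline\Omega}\,[u(x')-j\rho(x',x)],\qquad V(y)=\min_{y'\in\overline\Omega}\,[v(y')+j\rho(y',y)].$$
These functions are continuous, because $\rho$ is uniformly continuous on bounded sets. The function
$$U(x)-V(y)-\phi(x,y)=\max_{x',y'}\Phi_j(x',x,y,y')$$
attains its maximum over $\overline\Omega^{\,2}$ at some $(x_0,y_0)$. This maximum exceeds $\mu$, as we see by taking all four points equal. By (4) and (5),
$$U(x_0)>V(y_0),\qquad x_0,y_0\in\Omega .$$
Restrict $U$ and $V$ to open neighbourhoods of $x_0$ and $y_0$ in $\Omega$ on whose product $U(x)-V(y)-\phi(x,y)>\mu$. By (5), all points $x'$ and $y'$ that realize $U(x)$ and $V(y)$ then lie in $\Omega$.

**Step 2: the upper jets of $U$ and $-V$.** Suppose that $U-\psi$ has a local maximum at $x$, and let $x'$ realize $U(x)$. Then
$$(s',s)\longmapsto u(s')-j\rho(s',s)-\psi(s)$$
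has a local maximum at $(x',x)$. We use this in two ways.

First, fixing $s'=x'$ gives $D^2\psi(x)\ge-\lambda I$, where $\lambda=j\max_{\overline\Omega^2}\|D^2\rho\|$.

Second, take $s=a^{-1}s'$ with $a=x'x^{-1}$. Then $\rho(s',s)=|a|^2$ is constant, so $u-\psi(a^{-1}\,\cdot\,)$ has a local maximum at $x'\in\Omega$. The $X_i$ are left-invariant, $U(x)\le u(x')$, and $F$ is nonincreasing in its first argument. Hence
$$F(U(x),\nabla_h\psi(x),\nabla_h^2\psi(x))\ge F(u(x'),\nabla_h\psi(x),\nabla_h^2\psi(x))\ge0. \tag{6}$$

In the same way, if $-V-\psi$ has a local maximum at $y$, then $D^2\psi(y)\ge-\lambda I$ and
$$F(V(y),-\nabla_h\psi(y),-\nabla_h^2\psi(y))\le0. \tag{7}$$

**Step 3: the contradiction.** By Step 2, the Lemma applies to $f=U$, $g=-V$ and $\phi$. Choose quadratic polynomials $P$ and $Q$ such that $P$ at $x_0$ and $-Q$ at $y_0$ have the two limiting jets it provides. Write
$$(r,p,M)=(U,\nabla_hP,\nabla_h^2P)(x_0),\qquad (s,q,N)=(V,\nabla_hQ,\nabla_h^2Q)(y_0).$$
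The horizontal derivatives $\nabla_h\psi(x)$ and $\nabla_h^2\psi(x)$ are continuous functions of $(x,D\psi(x),D^2\psi(x))$. So (6) and (7) pass to the limit, and we have
$$r>s,\qquad F(s,q,N)\le0\le F(r,p,M). \tag{8}$$

By the Lemma, $P(x)-Q(y)-\phi(x,y)$ has zero gradient and nonpositive Hessian at $(x_0,y_0)$. Along any smooth curve through that point, it therefore has zero first derivative and nonpositive second derivative there. For $\xi\in\mathbb R^m$ and $Z=\sum_i\xi_iX_i$, take the curve
$$t\longmapsto\big(x_0\exp(tZ),\ y_0\exp(tZ)\big).$$
Both components are integral curves of $Z$, and $\rho$ is constant along the curve. Thus
$$Z(P+\chi)(x_0)=ZQ(y_0),\qquad Z^2(P+\chi)(x_0)\le Z^2Q(y_0).$$
Since $\xi$ is arbitrary,
$$q=p+\nabla_h\chi(x_0),\qquad N\ge M+\nabla_h^2\chi(x_0).$$

In case 1 we have $q=p$ and $N\ge M$. Hence $F(s,q,N)\ge F(s,p,M)>F(r,p,M)$, which contradicts (8).

In case 2 we have $\nabla_h\chi=\beta\chi\,e_1$ and $\nabla_h^2\chi=\beta^2\chi\,e_1\otimes e_1\ge0$. Hence
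$$F(s,q,N)\ge F(r,q,N)\ge F(r,p,M)+\beta\chi(x_0)(\alpha_1\beta-\alpha_2)>F(r,p,M),$$
which again contradicts (8). ∎
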